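\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\LL}{\mathrm L}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ab}{[\Gamma]_1^{\mathrm{ab}}}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thmi}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{ques}[theo]{Question}
\newtheorem*{qui}{Question}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

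\title[The topological rank of derived $\LL^1$ full groups]{The topological rank of derived $\LL^1$ full groups:\\ entropy, growth and cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of topological generators of the derived $\LL^1$ full group of an aperiodic probability measure-preserving action of a finitely generated group. We characterize when this number is finite, with no ergodicity or freeness assumption. For ergodic actions of finite Rokhlin entropy it is at most the rank of the group plus one. It then equals the integer part of the cost plus one if the group is amenable, if the action has spectral gap, or if the action is free and the group has fixed price. We show that this equality fails in general. For free actions of fixed price groups of regular growth, ergodic or not, we give an exact formula involving cost, growth and the entropies of the ergodic components.
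\end{abstract}

\maketitle

\section{Introduction}

The \textbf{topological rank} $t(G)$ of a topological group $G$ is the least cardinality of a set generating a dense subgroup. For the full group of an ergodic measure-preserving equivalence relation $\RR$, it was estimated by Kittrell and Tsankov \cite{KT} and by Matui \cite{Mat}. Le Ma\^itre then proved that
\begin{equation}\label{eq:full}
t([\RR])=\lfloor\Cost(\RR)\rfloor+1
\end{equation}
in \cite{LM14}. In the aperiodic case one takes the essential supremum of the right-hand side over the ergodic components \cite{LM16}.

We are interested in the same problem for groups which also remember the geometry of the orbits. Throughout the paper, $\Gamma$ is a group with a finite symmetric generating set $\Sigma\ni e$. It acts on a standard probability space $(X,\mu)$, preserving the measure and with infinite orbits. We denote by $\RR$ the orbit equivalence relation, by $d$ the Schreier graph metric on the orbits and by $B(x,r)$ its closed balls. The \textbf{$\LL^1$ full group} $[\Gamma]_1$, introduced in \cite{LM18}, consists of those $T\in[\RR]$ for which
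\[\|T\|=\int_X d(x,Tx)\,d\mu(x)\]
is finite. This norm makes it a Polish group. The closure $[\Gamma]_1'$ of its commutator subgroup is the \textbf{derived $\LL^1$ full group}.

\begin{qui}
What is the topological rank of $[\Gamma]_1'$?
\end{qui}

The closest earlier result is the main theorem of Le Ma\^itre's paper \cite{LM21}, according to which this rank is finite exactly when the action has finite Rokhlin entropy. That paper asks for a quantitative version, and in particular for a lower bound in terms of entropy. It also shows that the $\LL^1$ full group of a rank one transformation has topological rank $2$. Le Ma\^itre and Slutsky later found the value $2$ for derived $\LL^1$ full groups of actions of amenable locally compact groups with uncountable orbits, where entropy plays no role \cite{LS}.

The theorem of \cite{LM21} is stated for all aperiodic actions. However, its proof uses Seward's finite generator theorem \cite{Se}, which concerns ergodic actions, and the statement has to be modified in general. Let $\mu=\int\nu\,d\tau(\nu)$ be the ergodic decomposition and let $h_\Gamma(\nu)$ be the Rokhlin entropy of $\nu$. Put
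\[v(r)=|\Sigma^r|,\qquad \rho(s)=\min\{r\geq1: v(r)\geq e^s\},\]
\[N=\min\Big\{k\in\N,\ k\geq 1:\int\rho\big(h_\Gamma(\nu)/k\big)\,d\tau(\nu)<\infty\Big\},\]
with the convention $\min\emptyset=\infty$.

\begin{thmi}\label{thm:finite}
For every aperiodic action of a finitely generated group $\Gamma$, the following are equivalent.
\begin{enumerate}[(i)]
\item The group $[\Gamma]_1'$ has finite topological rank.
\item There are $k\in\N$ and an integrable function $r:X\to\N$ such that for almost every $\nu$,
\[h_\Gamma(\nu)\leq k\int_X\log|B(x,r(x))|\,d\nu(x).\]
\end{enumerate}
If the action is free, they are also equivalent to $N<\infty$.
\end{thmi}

Condition (ii) amounts to finiteness of Rokhlin entropy for ergodic actions, and for free actions of groups of exponential growth. Every other group has a free action of finite entropy which fails it (Example \ref{ex:subexp}).

We now turn to the value of the rank. For an ergodic action of finite Rokhlin entropy, let $\ell$ be the least number of elements of $[\Gamma]_1$ which generate a group with the same orbits as $\Gamma$ and with finite Rokhlin entropy. Thus $\ell$ is at most the rank of $\Gamma$.

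\begin{thmi}\label{thm:ergodic}
Suppose that the action is ergodic and has finite Rokhlin entropy. Then
\[\ell\leq t([\Gamma]_1')\leq\ell+1\leq \operatorname{rank}(\Gamma)+1.\]
Moreover $t([\Gamma]_1')=\lfloor\Cost(\RR)\rfloor+1$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\Gamma$ is amenable (the topological rank is then $2$);
\item the action is free and $\Gamma$ has fixed price;
\item the action has spectral gap.
\end{enumerate}
\end{thmi}

So for ergodic actions the size of a finite entropy gives no lower bound on the rank. Case (c) covers all ergodic finite entropy actions of Kazhdan groups, and the finite entropy Bernoulli shifts of nonamenable groups.

Without ergodicity, entropy does affect the value of the rank. Say that $\Gamma$ has \textbf{regular growth} if for every $a\in\N$ there is $b\in\N$ such that $v(ar)^2\leq v(r)v(br)$ for all $r\geq1$. This holds if $\Gamma$ has polynomial or exponential growth, or if $\log v(r)\asymp r^\alpha$ for some $\alpha>0$.

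\begin{thmi}\label{thm:free}
Suppose that the action is free and that $\Gamma$ has fixed price $c$. If $\Gamma$ has regular growth, then
\[t([\Gamma]_1')=\max(\lfloor c\rfloor,N)+1.\]
Otherwise $\Gamma$ is amenable and $N\leq t([\Gamma]_1')\leq N+1$.
\end{thmi}

For a free action of a nilpotent group with growth degree $D$, the rank is thus the least $n\geq2$ such that $\exp\big(h_\Gamma(\nu)/(D(n-1))\big)$ is integrable.

In view of \eqref{eq:full}, one would like to remove the assumptions (a), (b), (c) from Theorem \ref{thm:ergodic}. This is impossible.

\begin{thmi}\label{thm:counter}
\begin{enumerate}[(a)]
\item For every $k$, some finitely generated group $\Gamma$ has an ergodic action of finite Rokhlin entropy with $\Cost(\RR)<2$ and $t([\Gamma]'_1)\geq k$.
\item Let $\Delta_0$ be a finitely generated group without fixed price. For $m$ large, the free product $\Gamma=\Delta_0^{*m}*\Z/2\Z$ has a free ergodic action of finite Rokhlin entropy with $t([\Gamma]_1')>\lfloor\Cost(\RR)\rfloor+1$.
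\end{enumerate}
\end{thmi}

A group $\Delta_0$ as in (b) is constructed in the preprint \cite{OAI}, on which none of our proofs depend.

Finally, our generators can be given arbitrary images in the topological abelianization $\Ab=[\Gamma]_1/[\Gamma]_1'$. This gives the following result on the whole $\LL^1$ full group.

\begin{thmi}\label{thm:whole}
The group $[\Gamma]_1$ has finite topological rank if and only if both $[\Gamma]_1'$ and $\Ab$ do. In cases (a), (b), (c) of Theorem \ref{thm:ergodic}, and in the regular growth case of Theorem \ref{thm:free},
\[t([\Gamma]_1)=\max\big(t([\Gamma]_1'),\,t(\Ab)\big).\]
\end{thmi}

All the upper bounds come from one construction, given in Section \ref{sec:generators}. The orbits are cut into finite tiles. One generator rotates the tiles, while the others connect them and store a generating partition in the form of permutations of each tile. Two ingredients are borrowed. The packing of elements of coprime orders into one generator comes from \cite{LM14,Mar,LM21}. The transport of sets through overlapping alternating groups adapts Nekrashevych's finite generation argument \cite{Ne}. Theorems \ref{thm:finite} to \ref{thm:counter} are proved in Sections \ref{sec:finite} to \ref{sec:counter} respectively, and the last section lists what remains open.

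\section{Preliminaries}

All sets and maps are Borel, and null sets are neglected. We freely use Borel maximal independent sets, maximal matchings and $(\Delta+1)$-colorings of graphs of degree at most $\Delta$ \cite{KST}. For the basic theory of cost we refer to \cite{Ga,KM}.

\subsection{Derived \texorpdfstring{$\LL^1$}{L1} full groups}

We need the following facts from \cite[Sections 2.7 and 3]{LM21}.

\begin{theo}[Le Ma\^itre]\label{thm:LM}
The group $[\Gamma]_1'$ contains every element of $[\Gamma]_1$ whose orbits are all finite, and it is topologically generated by the elements of order $3$. It is dense in $[\RR]$ for the uniform topology. Every Borel set is the support of an element of $[\RR]$.
\end{theo}

\begin{defi}
A tuple in $[\Gamma]_1$ is \textbf{large} if the closed group it generates contains $[\Gamma]_1'$. We let $t_-$ be the least length of a large tuple. We let $t_+$ be the least $n$ such that every $n$-tuple in $\Ab$ lifts to a large tuple.
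\end{defi}

It follows from the definitions that
\begin{equation}\label{eq:tpm}
t_-\leq t([\Gamma]_1')\leq t_+,\qquad
\max\big(t_-,t(\Ab)\big)\leq t([\Gamma]_1)\leq\max\big(t_+,t(\Ab)\big).
\end{equation}
We will prove every lower bound for $t_-$ and every upper bound for $t_+$. Theorem \ref{thm:whole} will therefore follow from \eqref{eq:tpm}.

\begin{lemm}\label{lem:large}
Let $\Lambda$ be generated by a large $n$-tuple. Then $\Lambda$ is uniformly dense in $[\RR]$, it has the same orbits as $\Gamma$, and $n\geq\lfloor\Cost(\RR)\rfloor+1$. The supports of its elements separate the points of a conull set.
\end{lemm}
\begin{proof}
The $\LL^1$ topology refines the uniform topology, so $\Lambda$ is dense by Theorem \ref{thm:LM}. The statement on orbits follows, and the bound on $n$ is then given by \cite{LM14,LM16}. The supports of elements of $\Lambda$ are dense in the measure algebra, so they separate the points of a conull set.
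\end{proof}

\subsection{Rokhlin entropy}

An \textbf{observable} is a map $\xi$ from $X$ to a countable set. Let $\Lambda\leq[\RR]$ be a countable group with the same orbits as $\Gamma$, hence with the same ergodic components. We call $\xi$ \textbf{$\Lambda$-generating} if its $\Lambda$-translates separate the points of a conull set, or equivalently generate the Borel $\sigma$-algebra modulo null sets. It is then generating for almost every $\nu$. The \textbf{Rokhlin entropy} $h_\Lambda(\nu)$ is the infimum of the Shannon entropies $H_\nu(\xi)$ of the observables which are $\Lambda$-generating for $\nu$.

We bound Shannon entropies with Gibbs' inequality $H_\nu(\xi)\leq-\int\log p(\xi(x))\,d\nu(x)$, valid for every probability vector $p$. We also use the following observation without further mention. If a $\sigma$-algebra $\mathcal A$ is $\Lambda$-invariant, and a transformation $T$ agrees with an element of $\Lambda$ on each piece of a countable $\mathcal A$-measurable partition, then $T\mathcal A=\mathcal A$.

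\begin{theo}[{Alpeev--Seward \cite[Theorem 1.2 and its corollaries]{AS}}]\label{thm:AS}
Let $a(\nu)$ be a Borel integer-valued function with $h_\Lambda(\nu)<\log a(\nu)$ almost everywhere. Then there is a $\Lambda$-generating observable which, on almost every component $\nu$, takes values in $\{0,\dots,a(\nu)-1\}$. Moreover $h_\Lambda(\mu)=\int h_\Lambda(\nu)\,d\tau(\nu)$. For free actions of amenable groups, Rokhlin entropy equals Kolmogorov--Sinai entropy.
\end{theo}

We need a version where the alphabet varies from point to point. As in \cite{Se}, we move bits along the orbits.

\begin{lemm}\label{lem:bits}
Let $b:X\to\N$ be integrable, with $h_\Lambda(\nu)<(\int b\,d\nu-1)\log 2$ for almost every $\nu$. Then there is a $\Lambda$-generating observable $\zeta$ with $\zeta(x)\in\{0,1\}^{b(x)}$ for all $x$.
\end{lemm}
\begin{proof}
Let $\bar b$ be the invariant function equal to $\lfloor\int b\,d\nu\rfloor$ on the component $\nu$. By the mean ergodic theorem, it is measurable for the $\Lambda$-invariant $\sigma$-algebra $\mathcal C$ generated by $b$. Theorem \ref{thm:AS} gives a generating observable $\beta$ such that $\beta(x)$ is a string of $\bar b(x)$ bits.

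Call $(x,j)$ a source if $0\leq j<\bar b(x)$, and a target if $0\leq j<b(x)$. Go through the triples $(\lambda,j,j')\in\Lambda\times\N^2$ in some order, matching the source $(x,j)$ with the target $(\lambda x,j')$ whenever both exist and are still unmatched. This matching is $\mathcal C$-measurable, and no orbit contains both an unmatched source and an unmatched target. Since $\bar b\leq\int b\,d\nu$, almost every source is matched.

Define $\zeta$ by copying the $j$-th bit of $\beta(x)$ to the target matched with $(x,j)$, and writing $0$ at the unmatched targets. The translates of $\zeta$ determine $b$, hence the matching, hence $\beta$.
\end{proof}

The next lemma deals with non free actions.

\begin{lemm}\label{lem:stab}
There is $A\subseteq X$ such that for almost every $x$ and every $\gamma\in\Gamma$ with $\gamma x\neq x$, some $g\in\Gamma$ satisfies $1_A(gx)\neq1_A(g\gamma x)$.
\end{lemm}
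\begin{proof}
Fix $\gamma$, and call $x\in\supp\gamma$ bad for $A$ if there is no such $g$. The measure of the bad set is an infimum of continuous functions of $A$. By the Baire category theorem in the measure algebra, it suffices to make it arbitrarily small by an arbitrarily small change of $A$.

Let $W$ be a set of small measure which meets every orbit infinitely often. Let $(\mathcal P_k)$ be a refining sequence of finite partitions of $W$ which separates points. Let $A_k$ be the union of $A\setminus W$ and of a uniformly random family of atoms of $\mathcal P_k$. Given $x\in\supp\gamma$, choose $L$ elements $g$ such that the points $gx$ are distinct and lie in $W$. For $k$ large, the $L$ equations $1_{A_k}(gx)=1_{A_k}(g\gamma x)$ together involve at least $L$ random bits, and each involves at most two. They thus form an affine system of rank at least $L/2$. So the probability that $x$ is bad for $A_k$ tends to $0$, and so does the expected measure of the bad set.
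\end{proof}

\subsection{Growth}

The group $\Gamma$ is infinite, so we can place $k$ disjoint balls of radius $r$ along a geodesic. This gives
\begin{equation}\label{eq:growth}
v(3kr)\geq k\,v(r)\qquad(k,r\geq1).
\end{equation}
Austin observed that integrable cocycles have finite entropy \cite[Lemma 2.1]{Au}. We need a sharp form of this fact.

\begin{lemm}\label{lem:cocycle}
If a random element $g$ of $\Gamma$ has mean word length at most an integer $M\geq1$, then $H(g)\leq\log v(36M)$.
\end{lemm}
\begin{proof}
Apply Ruzsa's triangle inequality $|U||V\inv W|\leq|UV||UW|$ to $U=\Sigma^M$, $V=\Sigma^{(j-1)M}$ and $W=\Sigma^{2M}$. By induction on $j$ we get
\[v(jM)\leq v(M)\big(v(3M)/v(M)\big)^{j-1}.\]
Now let $j$ be the least positive integer such that $g\in\Sigma^{jM}$. Its mean is at most $2$, so $H(j)\leq\log4$. Hence $H(g)\leq H(j)+\mathbb E\log v(jM)\leq\log(4v(3M))$, and we conclude by \eqref{eq:growth}.
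\end{proof}

\subsection{Tilings}

A \textbf{tiling} is a subequivalence relation $E\subseteq\RR$ with finite classes, called \textbf{tiles}, such that $x\mapsto\diam[x]_E$ is integrable. By Theorem \ref{thm:LM} we have $[E]\leq[\Gamma]_1'$. A tiling is \textbf{bounded} if the cardinalities of its tiles are bounded.

Each tile $F$ comes with a numbering $F(0),\dots,F(|F|-1)$, and $j$ is the \textbf{level} of $F(j)$. The \textbf{rotation} $\sigma\in[E]$ adds $1$ to the level modulo $|F|$. Given an observable $\xi$, the \textbf{$\xi$-name} of $F$ is the sequence $(\xi(F(j)))_{j<|F|}$.

Given an invariant integrable function $r\geq1$, take a maximal set of centers at mutual distance greater than $2r$. Attach each point to the nearest center, breaking ties by a Borel linear order. This is a \textbf{Voronoi tiling} of radius $r$. Each tile is connected and lies between the balls of radii $r$ and $2r$ around its center.

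\begin{lemm}\label{lem:merge}
Let $E$ be a bounded tiling, $U\in[\Gamma]_1$ and $K\in\N$. There is a bounded tiling containing $E$, each tile of which has at least $K$ points and contains a pair of the form $x,Ux$.
\end{lemm}
\begin{proof}
Given a finite set $\mathcal U\subseteq[\Gamma]_1$, join two distinct tiles if an element of $\mathcal U$ maps a point of one into the other. This graph has bounded degree. Merge the pairs of a maximal matching, and add each remaining non isolated tile to a neighboring pair. The new classes $F$ have bounded size, and
\[\diam F\leq\sum_{y\in F}\Big(\diam[y]_E+\sum_{V\in\mathcal U}d(y,Vy)\Big),\]
so they form a bounded tiling. With $\mathcal U=\{U\}$ we get the pairs $x,Ux$, since isolated tiles are $U$-invariant. With $\mathcal U=\Sigma$ no tile is isolated, so each repetition at least doubles the minimal size.
\end{proof}

\begin{lemm}\label{lem:big}
Let $E_1$ be a bounded tiling and let $r:X\to\N$ be integrable. There is a tiling $E\supseteq E_1$ such that for almost every $\nu$,
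\[\int\log|B(x,r(x))|\,d\nu\leq 2\int\log|[x]_E|\,d\nu+4.\]
\end{lemm}
\begin{proof}
For each $k\geq0$, select disjoint balls of radius $2^k$ greedily, in order of decreasing cardinality. Every ball of radius $2^k$ then meets a selected one which is at least as large. Given an $E_1$-tile $F$, let $k$ be least with $2^k\geq\diam F+\max_Fr$, and let $\beta$ be such a selected ball for $B(F(0),2^k)$. Put $k(x)=k$ and $\beta(x)=\beta$ for all $x\in F$. Then $|\beta(x)|\geq|B(x,r(x))|$ and $|\beta(x)|\geq2^{k(x)}$.

Let $E$ be the partition into fibers of $(k,\beta)$. It is a tiling because $\diam[x]_E\leq6\cdot2^{k(x)}$. Fix $k$, and let each $x$ with $k(x)=k$ send mass $1/|[x]_E|$ to each point of $\beta(x)$. No point receives more than $1$, so $\int_{\{k(x)=k\}}|\beta(x)|/|[x]_E|\,d\nu\leq1$. Therefore
\[\int\frac{|\beta(x)|^{1/2}}{|[x]_E|}\,d\nu\leq\sum_{k\geq0}2^{-k/2}<e^2,\]
and Jensen's inequality finishes the proof.
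\end{proof}

\begin{lemm}\label{lem:rep}
Let $E$ be a tiling and let $L$ meet each tile exactly once. Every element of $\Ab$ has a representative supported in $L$.
\end{lemm}
\begin{proof}
Let $T\in[\Gamma]_1$, and let $L_j$ be the set of points of level $j$ whose $T$-orbit is infinite. The sets $A$ meeting each tile at most once form a closed subset of the measure algebra. In this subset, the condition $\mu(L_j\setminus\bigcup_{i\in\Z}T^iA)<\epsilon$ is open. It is also dense. Indeed, there are arbitrarily small sets $C\subseteq L_j$ with the same $T$-saturation as $L_j$, and $(A\setminus[C]_E)\cup C$ is within $2\mu(C)$ of $A$. By the Baire category theorem, some such $A$ meets almost every infinite $T$-orbit.

The induced transformation $T_A$ satisfies $\|T_A\|\leq\|T\|$ by the triangle inequality, and $T_A\inv T$ has finite orbits. So $T_A$ and $T$ have the same image in $\Ab$. It remains to conjugate $T_A$ by an element of $[E]$ sending $A$ into $L$.
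\end{proof}

\section{Construction of topological generators}\label{sec:generators}

\subsection{Storing a generating observable in permutations}

\begin{prop}\label{prop:engine}
For all $n,q\geq2$ there is $K_0$ with the following property. Let $E$ be a tiling with rotation $\sigma$, whose tiles have at least $K_0$ points. Let $S_2,\dots,S_n\in[\Gamma]_1$, and for $K\geq K_0$ let $1\leq m(K)\leq K-\lceil\sqrt K\rceil$. Assume that:
\begin{enumerate}[(a)]
\item the group $\langle\sigma,S_2,\dots,S_n\rangle$ has the same orbits as $\Gamma$, and all $S_n$-orbits have at most $q$ points;
\item in a tile of size $K$, every $S_i$ fixes the first $\lceil\sqrt K\rceil+m(K)$ points;
\item there is an observable $\xi$ which, together with the level, is generating for $\langle\sigma,S_2,\dots,S_n\rangle$, and for which the tiles of size $K$ have at most $(m(K)/6)^{(n-1)m(K)}$ distinct names.
\end{enumerate}
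Then $t_+\leq n$.
\end{prop}

\begin{proof}
Fix $a_1,\dots,a_n\in\Ab$. By Lemma \ref{lem:rep} there is $g_1$ supported on level $0$ such that $R_1=g_1\sigma$ represents $a_1$. For $i\geq2$ there is $g_i$ supported on level $1$ such that $R_i=g_iS_i$ represents $a_i$. We will multiply the $R_i$ by elements of $[E]$.

\smallskip\noindent\emph{Colors.}
A \textbf{window} is a set of seven points of one tile with consecutive levels. Say that two distinct tiles of the same size conflict if both meet $W\cup R_iW\cup R_i\inv W$ for some window $W$ and some $i$. A tile of size $K$ has at most $441nK$ conflicts. Color the tiles of size $K$ with $441nK+1$ colors so that conflicting tiles get different colors, and use different colors for different sizes. For $k$ large, the sizes in $[2^k,2^{k+1})$ use fewer than $2^{3k}$ colors.

\smallskip\noindent\emph{Encoding the colors.}
Split the primes greater than $q$ into consecutive sets $\Pi_1,\Pi_2,\dots$ with $|\Pi_k|=3k$. The sum of the elements of $\Pi_k$ grows polynomially. So for $k$ large there are disjoint intervals $[u_p,u_p+2p)\subseteq[3,2^{k/2})$, indexed by $p\in\Pi_k$. We choose $K_0\geq 2^7$ so that every $k\geq\lfloor\log_2K_0\rfloor$ is large in both senses.

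Assign distinct nonempty subsets of $\Pi_k$ to the colors used for sizes in $[2^k,2^{k+1})$. For $p\in\Pi_k$, let $B_p$ be the set of tiles whose subset contains $p$. Let $V_p$ act on the levels of each tile of $B_p$ as the $p$-cycle
\[(u_p\quad u_p+1\quad u_p+3\quad u_p+5\ \cdots\ u_p+2p-3),\]
and trivially elsewhere. Put $V=\prod_pV_p\in[E]$.

\smallskip\noindent\emph{Encoding the names.}
Consider the permutations of $m$ points whose cycle type is the binary expansion of $m$. There are at least $m!/2^m\geq(m/6)^m$ of them. By (c), we can inject the names of tiles of size $K$ into the $(n-1)$-tuples of such permutations of the $m(K)$ levels starting at $\lceil\sqrt K\rceil$. Letting the corresponding tuple act on each tile defines $M_2,\dots,M_n\in[E]$.

\smallskip
Our generators are
\[T_1=R_1,\qquad T_i=g_iS_iM_i\quad(1<i<n),\qquad T_n=g_nS_nM_nV.\]
They represent $a_1,\dots,a_n$. Let $G$ be the closed group they generate. Note that $T_1F(j)=F(j+1)$ for $j<|F|-1$, and that for $i\geq 2$ the factors of $T_i$ have disjoint supports. So $T_i^{\pm1}x$ either equals $R_i^{\pm1}x$ or lies in the tile of $x$. It follows that
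\begin{equation}\label{eq:sparse}
\text{for every window $W$, the set $T_i^{\pm1}W$ meets at most one tile of each color.}
\end{equation}

If $A$ is a set of tiles of size at least $L\geq5$, let $\Alt_L(A)$ be the copy of the alternating group $\Alt_L$ acting diagonally on the first $L$ levels of the tiles of $A$. The sets $A$ with $\Alt_L(A)\leq G$ are stable under intersection, as one sees by taking commutators since $\Alt_L$ is perfect. They are thus stable under differences and finite unions, and under countable unions by dominated convergence.

\begin{claim}
If $P$ is the set of tiles of some color and $K$ is their size, then $\Alt_K(P)\leq G$.
\end{claim}
\begin{claimproof}
Write $g'=T_1gT_1\inv$ and $U=S_nM_nV$. Both $U$ and $U'$ fix levels $1$ and $2$ pointwise, while $g_n$ and $g_n'$ are supported on levels $1$ and $2$ respectively. Hence $[U^j,(U')^j]=[T_n^j,(T_n')^j]\in G$ for all $j$.

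Let $2^k\leq K<2^{k+1}$ and $p\in\Pi_k$. Choose integers $j_s\equiv1\pmod p$ such that $j_s$ is divisible by every integer in $[1,s]$ which is prime to $p$. Outside $\supp V_p$ the $U$-orbits have finite size prime to $p$, so for every $x$ we eventually have $U^{j_s}x=V_px$. Moreover, for all $j$,
\[d(x,U^jx)\leq\diam[x]_E+\sum_{l<q}d(S_n^lx,S_n^{l+1}x).\]
By dominated convergence $U^{j_s}\to V_p$ in $[\Gamma]_1$, so $[V_p,V_p']\in G$.

In a tile of $B_p$, the supports of $V_p$ and $V_p'$ share only the level $u_p+1$. Their commutator is thus a $3$-cycle on the levels $u_p+1,u_p+2,u_p+3$. Conjugating by powers of $T_1$ gives all consecutive $3$-cycles in the first $2^k$ levels, so $\Alt_{2^k}(B_p)\leq G$. The set $P$ is obtained from the sets $B_p$, $p\in\Pi_k$, by intersections and differences. So $\Alt_{2^k}(P)\leq G$, and conjugating again by powers of $T_1$ proves the claim.
\end{claimproof}

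Let $\mathcal B$ consist of the sets of tiles $A$ such that $\Alt_K(A\cap P)\leq G$ for all $P$ and $K$ as in the claim. It is a $\sigma$-algebra containing the color classes. Let $\mathcal A$ be the $\sigma$-algebra of those $Y\subseteq X$ such that $\{F:F(j)\in Y\}\in\mathcal B$ for all $j$. It is invariant under the rotation, and the level and tile size are $\mathcal A$-measurable.

\begin{claim}
Every $T\in\{T_1^{\pm1},\dots,T_n^{\pm1}\}$ preserves $\mathcal A$.
\end{claim}
\begin{claimproof}
Let $A\in\mathcal B$ be contained in one color class, let $P$ be a color class of tiles of size $K$, and let $j,j'$ be levels. It suffices to show that
\[P'=\{F'\in P: F'(j')=TF(j)\text{ for some }F\in A\}\]
belongs to $\mathcal B$. Choose intervals $J\ni j$ and $J'\ni j'$ of seven levels. The group $G$ contains a copy of $\Alt_7$ acting diagonally on the blocks $TF(J)$, $F\in A$, and another acting diagonally on the blocks $F'(J')$, $F'\in P$. We get a homomorphism from $H=\Alt_7*\Alt_7$ to $G$.

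By \eqref{eq:sparse}, each block meets at most one block of the other kind. So a nontrivial $H$-orbit is either one block or the union of two intersecting blocks, and $H$ acts on it as its whole alternating group. The \emph{pattern} of such an orbit records which kinds of blocks it contains and which positions of $J$ and $J'$ are identified.

Suppose that $H$ acts on two orbits with the same kernel. Isomorphisms between alternating groups of degree at least $7$ are induced by bijections, so there is an $H$-equivariant bijection between these orbits. A point of a block is characterized in its orbit by its stabilizer in the corresponding factor $\Alt_7$. Hence the two orbits have the same pattern.

Distinct patterns thus give distinct normal subgroups of $H$ with nonabelian simple quotients. By Hall's lemma \cite{Ha}, $H$ maps onto the product of these quotients. So each element of the image of $H$ may be restricted, within $G$, to the orbits having prescribed patterns. Keeping the patterns which identify $j$ with $j'$, we find in $G$ the diagonal copy of $\Alt_7$ on the blocks $F'(J')$, $F'\in P'$. Its conjugates under $\Alt_K(P)$ generate $\Alt_K(P')$.
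\end{claimproof}

The level of $T_ix$ is therefore an $\mathcal A$-measurable function of $x$. So are the permutations by which $M_2,\dots,M_n$ act on the tile of $x$, and hence so is $\xi$. Also $S_i$ preserves $\mathcal A$, since it agrees with $T_i$ from level $\lceil\sqrt K\rceil+m(K)$ on and is the identity elsewhere. By (c), $\mathcal A$ contains every Borel set. Thus $\Alt_K(A)\leq G$ for \emph{every} Borel set $A$ of tiles of size $K$.

Fix a countable algebra of sets of tiles which separates tiles and contains the color classes. Let $G_0\leq G$ be the countable group generated by the $T_i$ and by the groups $\Alt_K(A)$, for $A$ in this algebra consisting of tiles of size $K$.

\begin{claim}
The group $G_0$ acts $3$-transitively on almost every $\Gamma$-orbit $O$.
\end{claim}
\begin{claimproof}
The closure $\overline{G_0}$ of $G_0$ for pointwise convergence on $O$ contains the alternating group of each tile of $O$. Consider the equivalence relation on $O$ generated by the supports of the $3$-cycles in $\overline{G_0}$. Its classes are unions of tiles, they are permuted by $G_0$, and $\overline{G_0}$ contains the finitary alternating group of each of them. Each $T_i$ maps $F(0)$ into $F$ for every tile $F$, so it preserves every class. Since $S_ix\in\{x,T_ix\}$, the classes are invariant under $\sigma,S_2,\dots,S_n$. By (a) there is only one class.
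\end{claimproof}

Finally let $C\in[\Gamma]_1$ have order $3$, and let $Y$ be a fundamental domain for $C$ on its support. By the last claim we can partition $Y$ into countably many sets, on each of which a single element of $G_0$ sends $(y,Cy,C^2y)$ to the first three points of a tile of a single size. The restriction of $C$ to the $C$-saturation of such a set is conjugate under $G_0$ to an element of some $\Alt_K(A)$, so it belongs to $G$. By dominated convergence $C\in G$. Theorem \ref{thm:LM} now gives $[\Gamma]_1'\leq G$.
\end{proof}

\subsection{Tuples with two elements of finite order}

\begin{prop}\label{prop:torsion}
Let $l\geq2$, and let $U_1,\dots,U_l\in[\Gamma]_1$ generate a group $\Lambda$ with the same orbits as $\Gamma$. Suppose that $U_1$ and $U_l$ have finite order. Then there is $\delta>0$ such that the following holds for every $n\geq l$. If some integrable $r:X\to\N$ satisfies
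\[h_\Lambda(\nu)\leq\delta(n-1)\int\log|B(x,r(x))|\,d\nu\]
for almost every $\nu$, then $t_+\leq n$. In particular, $t_+\leq l$ if the action is ergodic and $h_\Lambda(\mu)<\infty$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:merge} repeatedly to the tiling by $U_1$-orbits. We get a bounded tiling $E_0$ with $U_1\in[E_0]$, each tile of which contains a pair $w_i,U_iw_i$ for every $i$. Let $\kappa$ bound the size of its tiles, and put $\delta=1/(16\kappa)$. Inserting copies of the identity after $U_1$ does not affect $E_0$, so we may assume $l=n$.

For $i\geq2$, let $\pi_i\in[E_0]$ exchange $w_i$ and $U_iw_i$ in each tile. Then $\pi_iU_i$ fixes the points $w_i$, and it is the transformation induced by $U_i$ on their complement. Let $\pi_i'\in[E_0]$ exchange $w_i$ and the first point of its tile, and put $S_i=\pi_i'\pi_iU_i\pi_i'$. Each $S_i$ fixes the first point of every $E_0$-tile, and the $S_n$-orbits have bounded size. Let $\eta(x)$ record the $E_0$-level of $x$, the size of its $E_0$-tile, and the permutations of levels by which $U_1$, the $\pi_i$ and the $\pi_i'$ act on this tile. Then $\eta$ takes a finite number $C$ of values.

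Let $K_1$ be large. By Lemmas \ref{lem:merge} and \ref{lem:big}, there is a tiling $E\supseteq E_0$ with tiles of size at least $K_1$ such that, writing $L(\nu)=\int\log|[x]_E|\,d\nu\geq\log K_1$,
\[h_\Lambda(\nu)\leq\frac{n-1}{16\kappa}\big(2L(\nu)+4\big)<\frac{n-1}{4\kappa}L(\nu)-2\log2.\]
So Lemma \ref{lem:bits} applies to $b(x)=\lfloor\frac{n-1}{4\kappa}\log_2|[x]_E|\rfloor$, which is integrable because $|F|\leq|\Sigma|^{\diam F}$. It provides a $\Lambda$-generating observable $\zeta$. Put $\xi=(\eta,\zeta)$.

Number each $E$-tile as follows. List the first points of its $E_0$-tiles, and then their remaining points, one $E_0$-tile after the other and in the same order. The $\eta$-name of an $E$-tile then determines how $U_1$, $\pi_i$ and $\pi_i'$ permute its levels. Hence, if $\sigma$ is the rotation of $E$, the group $\langle\sigma,S_2,\dots,S_n\rangle$ has the same orbits as $\Lambda$, and $\xi$ together with the level is generating for it.

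Put $m(K)=\lfloor K/(2\kappa)\rfloor$. In a tile of size $K\geq K_1$ the $S_i$ fix at least the first $K/\kappa\geq\lceil\sqrt K\rceil+m(K)$ points. The number of $\xi$-names of such tiles is at most
\[C^KK^{(n-1)K/(4\kappa)}\leq K^{(n-1)K/(3\kappa)}\leq(m(K)/6)^{(n-1)m(K)}.\]
So Proposition \ref{prop:engine} applies. For the last assertion, take $r$ to be a large constant and note that $|B(x,r)|\geq r$.
\end{proof}

\section{Finiteness of the topological rank: proof of Theorem \ref{thm:finite}}\label{sec:finite}

Assume (ii). Apply Proposition \ref{prop:torsion} to the list of the elements of $\Sigma$, with the identity added at both ends. Here $\Lambda$ is the image of $\Gamma$, so $t_+\leq n$ for every $n$ large enough.

Conversely, let $(T_1,\dots,T_n)$ be a large tuple and put $r(x)=1+\max_id(x,T_ix)$. Enumerate $\Gamma$ by nondecreasing length. Applying this enumeration to $x$ and deleting repetitions gives an enumeration of $\Gamma x$. Let $\iota_i(x)\in\{1,\dots,|B(x,r(x))|\}$ be the position of $T_ix$ in it.

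Let $A$ be as in Lemma \ref{lem:stab}, and let $\mathcal A$ be the $\Gamma$-invariant $\sigma$-algebra generated by $\xi=(1_A,\iota_1,\dots,\iota_n)$. It contains the support of every element of $\Gamma$, hence the sets $\{x:T_ix=\gamma x\}$. Every element of $\langle T_1,\dots,T_n\rangle$ thus agrees with elements of $\Gamma$ on the pieces of an $\mathcal A$-measurable partition, so its support belongs to $\mathcal A$. By Lemma \ref{lem:large}, $\xi$ is $\Gamma$-generating. Gibbs' inequality with weights $6/(\pi^2j^2)$ gives
\[h_\Gamma(\nu)\leq\log 2+\sum_{i=1}^n\Big(\log2+2\int\log\iota_i\,d\nu\Big)\leq(3n+1)\int\log|B(x,r(x))|\,d\nu.\]
So $t_-<\infty$ implies (ii).

Now suppose that the action is free. If $N<\infty$, then (ii) holds with $k=N$ and $r=\rho(h_\Gamma(\nu)/N)$. Conversely, given a large tuple as above, the function
\begin{equation}\label{eq:M}
M(\nu)=1+\Big\lceil\max_i\int d(x,T_ix)\,d\nu\Big\rceil
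\end{equation}
is $\tau$-integrable. The \textbf{cocycles} $c_i:X\to\Gamma$, defined by $T_ix=c_i(x)x$, form a $\Gamma$-generating observable by the same argument as before. Lemma \ref{lem:cocycle} gives $h_\Gamma(\nu)\leq n\log v(36M(\nu))$, that is, $\rho(h_\Gamma(\nu)/n)\leq36M(\nu)$. Therefore
\begin{equation}\label{eq:N}
N\leq t_-,
\end{equation}
and the proof is complete. \qed

\begin{exam}\label{ex:subexp}
Let $\Gamma$ have subexponential growth, so that $\rho(s)/s\to\infty$. For $j\geq1$ choose $s_j\geq1$ with $\rho(s_j/j)\geq2^js_j$. Take the disjoint union of Bernoulli shifts of entropies $s_j$, with weights proportional to $2^{-j}/s_j$. This free action has finite Rokhlin entropy by Theorem \ref{thm:AS}. But $N=\infty$, so $[\Gamma]_1'$ has infinite topological rank.
\end{exam}

\section{Cost and ergodic actions}\label{sec:ergodic}

To turn a graphing of cost less than $n$ into $n$ elements of $[\Gamma]_1$, we have to spread its edges evenly without moving them too far.

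\subsection{Balanced skeletons}

\begin{defi}
A \textbf{skeleton} consists of a set $Y\subseteq X$ and of finitely many partial isomorphisms $\varphi_j$ such that, for some constant $C$:
\begin{itemize}
\item $d(x,\varphi_jx)\leq C$ on the domain of $\varphi_j$, and every point is within distance $C$ of $Y$;
\item any two points $y,y'\in Y$ of the same orbit are joined by a word of length at most $Cd(y,y')$ in the $\varphi_j^{\pm1}$.
\end{itemize}
It is \textbf{$n$-balanced} if it has $(n-1)q$ maps for some $q\geq 1$, and there is a bounded tiling each tile $F$ of which meets $Y$ and has at most $|F|/(q+1)$ points in the domain, and in the range, of each $\varphi_j$. Empty maps are allowed.
\end{defi}

\begin{lemm}\label{lem:balanced}
Suppose that there is an $n$-balanced skeleton. Then some $n$ elements of finite order of $[\Gamma]_1$ generate a group $\Lambda$ with the same orbits as $\Gamma$, such that $h_\Lambda\leq h_\Gamma+f$ for some $\tau$-integrable function $f$.
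\end{lemm}
\begin{proof}
Let $E$ be the tiling and let $U_1$ be its rotation. Choose disjoint sets $Z_0,\dots,Z_q$, each having $\lfloor|F|/(q+1)\rfloor$ points in every tile $F$. Split the maps into $n-1$ batches of $q$. Compose the $a$-th map of each batch on both sides with elements of $[E]$, so that its domain lies in $Z_{a-1}$ and its range in $Z_a$. The union of a batch is now a partial isomorphism whose orbits are paths with at most $q+1$ points. As in \cite{LM14}, close these paths into cycles and extend by the identity. We get $U_2,\dots,U_n\in[\Gamma]_1$ of finite order.

Since $E$ is bounded, $\varphi_jx$ is obtained from $x$ by a word of bounded length in the $U_i^{\pm1}$. For $s\in\Sigma$, we can go from $x$ to $sx$ through points of $Y$ in their two tiles. So $sx=\lambda_s(x)x$ for a word $\lambda_s(x)$ of length $O(1+\diam[x]_E+\diam[sx]_E)$. This length is integrable, so $\nu\mapsto H_\nu(\lambda_s)$ is integrable by Gibbs' inequality. A $\Gamma$-generating observable, joined with the $\lambda_s$, is $\Lambda$-generating.
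\end{proof}

\begin{lemm}\label{lem:cost}
If $\Cost(\RR)<n$, there is a skeleton made of restrictions of elements of $\Gamma$, whose domains have total measure less than $n-1$. For all large $q$, it can be cut into $(n-1)q$ maps whose domains have measure at most $1/(q+2)$.
\end{lemm}
\begin{proof}
Let $Y$ be the set of centers of a Voronoi tiling of radius $R$, so that $\mu(Y)\leq1/R$. By Gaboriau's induction formula, the restriction of $\RR$ to $Y$ has non normalized cost $\Cost(\RR)-1+\mu(Y)$. For $R$ large, it is thus generated by a sequence of restrictions of elements of $\Gamma$ of total measure less than $n-1$.

Keep the first $L$ of them. For each $\gamma\in\Sigma^{4R+1}$, add the restriction of $\gamma$ to the set of $y\in Y\cap\gamma\inv Y$ which are not joined to $\gamma y$ by a word of length at most $L$ in these maps. The added measure tends to $0$ as $L\to\infty$. The result is a skeleton, because two points of $Y$ at distance $l$ are joined by at most $l$ steps of length at most $4R+1$ within $Y$.

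Finally, $J$ maps of total measure $a<n-1$ can be cut into at most $a(q+2)+J$ maps of measure at most $1/(q+2)$. This number is at most $(n-1)q$ for $q$ large.
\end{proof}

Recall that the action has \textbf{spectral gap} if the operator $P=|\Sigma|\inv\sum_{s\in\Sigma}s$ has norm $\theta<1$ on the functions of mean zero in $\LL^2(X,\mu)$.

\begin{prop}\label{prop:gap}
If the action has spectral gap and $\Cost(\RR)<n$, there is an $n$-balanced skeleton.
\end{prop}
\begin{proof}
We first show that if $\mu(A)<\mu(B)$, there is an injection $A\to B$ with integrable displacement. For $r=0,1,2,\dots$ in turn, extend a partial injection to one which is maximal among those of displacement at most $r$. The unmatched parts $A_r$ and $B_r$ are at distance greater than $r$, so
\[0=\langle P^r1_{A_r},1_{B_r}\rangle\geq\mu(A_r)\mu(B_r)-\theta^r.\]
As $\mu(B_r)\geq\mu(B)-\mu(A)$, the sequence $\mu(A_r)$ is summable, as wanted.

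Take a skeleton cut as in Lemma \ref{lem:cost}. Let $a$ be the number of atoms of the algebra generated by $Y$ and by the domains and ranges. For $M$ large, partition $X$ into sets $X_1,\dots,X_M$ of measure $1/M$ such that $X_1\subseteq Y$ and all but at most $a$ of them lie in an atom. Choose $B$ with $1/(M+1)<\mu(B)<1/M$, and injections $f_j:B\to X_j$ with integrable displacement. The complement of their ranges has measure less than $\mu(B)$, so it has such an injection $f_0$ into $B$.

The sets $\{f_1(b),\dots,f_M(b)\}\cup f_0\inv(b)$, for $b\in B$, form a bounded tiling. Each tile meets $Y$, and has at most $M/(q+2)+a+1\leq M/(q+1)$ points in each domain or range.
\end{proof}

\subsection{Balancing with the local lemma}

Bernshteyn's measurable local lemma \cite{Be} reads as follows. Consider a Borel family of constraints on maps $f$ from $X$ to a finite set, each involving a bounded number of points. Suppose that each is violated by a uniformly random $f$ with probability at most $\mathsf p$, and shares a point with at most $\mathsf d$ others. If $\mathsf p(\mathsf d+1)^8\leq2^{-15}$, then some $\mu$-measurable $f$ satisfies all the constraints. The next lemma is in the spirit of his pointwise version of the Ab\'ert--Weiss theorem.

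\begin{lemm}\label{lem:LLL}
Let $I$ be a finite set, $R\geq1$ and $p<p'$. To each $f:X\to I$ associate sets $W_1(f),\dots,W_J(f)\subseteq X$, so that whether $x\in W_j(f)$ is a Borel function of $x$ and of the restriction of $f$ to $B(x,R)$. Suppose that for almost every $x$ and every $j$, this happens with probability at most $p$ when the values of $f$ are independent and uniform. Then there are a Borel map $f$ and a bounded tiling, each tile $F$ of which contains a ball of radius $R$ and satisfies $|F\cap W_j(f)|\leq p'|F|$ for all $j$.
\end{lemm}
\begin{proof}
Take a Voronoi tiling of radius $R$, and let $K\geq v(2R)$. Merge its tiles by Lemma \ref{lem:merge}, then split the result into unions of Voronoi tiles of sizes between $K$ and $3K$.

The constraint attached to such a tile $F$ involves at most $3Kv(R)$ points. Changing one value of $f$ changes $|F\cap W_j(f)|$ by at most $v(R)$. By the bounded differences inequality, the constraint is violated with probability at most $Je^{-aK}$, where $a>0$ does not depend on $K$. It shares a point with at most $3Kv(2R)$ other constraints. So the local lemma applies for $K$ large.
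\end{proof}

\begin{prop}\label{prop:bernoulli}
If the action is free and the Bernoulli shift $\{0,1\}^\Gamma$ has cost less than $n$, there is an $n$-balanced skeleton.
\end{prop}
\begin{proof}
Consider the skeleton of the Bernoulli shift built in the proof of Lemma \ref{lem:cost}, with its constants $R$ and $L$. Replace $Y$ and the domains by clopen approximations, and then make two repairs. First, add to $Y$ every $\omega$ such that $\Sigma^{2R}\omega$ misses $Y$. Second, for each $\gamma\in\Sigma^{4R+1}$, add the restriction of $\gamma$ to the set of $\omega\in Y\cap\gamma\inv Y$ at which no word of length at most $L$ with product $\gamma$ is defined. The added sets are clopen. By freeness they would be null without the approximation. So for a good enough approximation, the domains still have total measure less than $n-1$.

The repaired conditions hold at every point of $\{0,1\}^\Gamma$. The pullback along any equivariant map $X\to\{0,1\}^\Gamma$ is therefore a skeleton. Take $q$ large with $q+2$ a power of two, and cut the maps into $(n-1)q$ maps with clopen domains of measure at most $1/(q+2)$.

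Each $f:X\to\{0,1\}$ defines an equivariant map $x\mapsto(f(\gamma\inv x))_{\gamma\in\Gamma}$. For a random $f$, the image of $x$ is uniformly distributed because the action on $X$ is free. Apply Lemma \ref{lem:LLL} to the preimages of the domains and ranges, with $p=1/(q+2)$, $p'=1/(q+1)$ and a large enough radius.
\end{proof}

\begin{prop}\label{prop:amenable}
If $\Gamma$ is amenable, there is a $2$-balanced skeleton, whether or not the action is free.
\end{prop}
\begin{proof}
We use the min-wise sampling trick of \cite{Br}. Let $q=|\Sigma|+1$, and take $\epsilon>0$ with $2\epsilon|\Sigma|<1/(q+1)$. Let $Q\subseteq\Sigma^{R}$ be nonempty with $|Qs\bigtriangleup Q|\leq\epsilon|Q|$ for all $s\in\Sigma$. The set
\[\widehat Q(x)=\big\{(y,j):1\leq j\leq|\{\gamma\in Q:\gamma x=y\}|\big\}\]
has $|Q|$ elements, and $|\widehat Q(x)\bigtriangleup\widehat Q(sx)|\leq\epsilon|Q|$.

A map $f:X\to\{1,\dots,L\}^{|Q|}$ gives a label to each pair $(y,j)$. Let $z(x)$ be the first coordinate of the element of $\widehat Q(x)$ with the least label, ties being broken by a Borel order. If the labels in $\widehat Q(x)\cup\widehat Q(sx)$ are distinct and the least one lies in the intersection, then $z(x)=z(sx)$. For $L$ large and $f$ random, this has probability at least $1-2\epsilon$.

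Let $Y$ be the set of $x$ such that $z(x)\neq z(sx)$ for some $s\in\Sigma$. The fibers of $z$ have diameter at most $2R$, so they all meet $Y$. Take the restriction of each $s\in\Sigma$ to $\{x:z(x)\neq z(sx)\}$, and one more map which cyclically permutes the trace of $Y$ on each fiber. Following geodesics, we see that these $q$ maps form a skeleton. Their domains and ranges lie in $Y$, so it suffices to apply Lemma \ref{lem:LLL} to $W_1(f)=Y$, with radius $2R+1$ and $p'=1/(q+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ergodic}}

Let $\Lambda$ be generated by a large tuple. By ergodicity and Lemma \ref{lem:large}, the $\Lambda$-translates of a set of measure $1/2$ are dense among the sets of measure $1/2$. So $h_\Lambda(\mu)\leq\log2$, and $\ell\leq t_-$.

Now let $U_1,\dots,U_\ell$ be as in the definition of $\ell$. Using a maximal independent set, cut the nontrivial $U_\ell$-orbits into arcs of two or three consecutive points. Let $V$ rotate each arc, and let $V'$ exchange the last point of each arc with its image under $U_\ell$. These are elements of finite order of $[\Gamma]_1$, and $U_\ell x\in\{Vx,V'x\}$ for all $x$. So $V,U_1,\dots,U_{\ell-1},V'$ generate a group with the same orbits as $\Gamma$. Its Rokhlin entropy is finite, since one additional bit records whether $U_\ell x=Vx$. Proposition \ref{prop:torsion} gives $t_+\leq\ell+1$.

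Finally let $n=\lfloor\Cost(\RR)\rfloor+1$, which equals $2$ if $\Gamma$ is amenable \cite{OW}. By Lemma \ref{lem:large}, $t_-\geq n$. In cases (a), (b), (c) there is an $n$-balanced skeleton, by Propositions \ref{prop:amenable}, \ref{prop:bernoulli} and \ref{prop:gap} respectively. Lemma \ref{lem:balanced} and Proposition \ref{prop:torsion} then give $t_+\leq n$. \qed

\section{Free actions}\label{sec:free}

In this section the action is free. When $\Gamma$ has subexponential growth, we can no longer afford the constant $\delta$ of Proposition \ref{prop:torsion}.

\subsection{The upper bound for amenable groups}

\begin{prop}\label{prop:upper}
If $\Gamma$ is amenable, then $t_+\leq N+1$.
\end{prop}
\begin{proof}
Assume $N<\infty$ and put $n=N+1$. Let $k$ be a large integer, and take a Voronoi tiling of radius $r=3k\rho(h_\Gamma(\nu)/N)$. By \eqref{eq:growth}, the size $K$ of a tile in the component $\nu$ satisfies
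\begin{equation}\label{eq:K}
K\geq v(r)\geq k\,e^{h_\Gamma(\nu)/N}.
\end{equation}
The \emph{shape} of a tile $F$ with center $x$ is $\{\gamma:\gamma x\in F\}$. It is connected and contains $e$, so there are at most $|\Sigma|^{2K}$ shapes of size $K$. Number each tile by a rule depending only on its shape.

We now connect the tiles using few points. Their adjacency graph is locally finite, and it is hyperfinite by \cite{OW}. It thus has a Borel subgraph which is a spanning tree on each component, and these trees have at most two ends \cite{Ad}. For neighbors $F,F'$ in a tree, write $F\to F'$ if the branch at $F$ containing $F'$ is infinite. Every edge gets at least one orientation, and out-degrees are at most $2$. If $F_1,\dots,F_j$ are the in-neighbors of $F$, draw the path $F,F_1,\dots,F_j$. These paths form a graph with the same components and of degree at most $5$, whose edges join tiles at tree distance at most $2$.

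Let $S_n$ be an involution supported on the last five levels of the tiles which realizes these edges. It moves points by at most $14r$, and $r\leq K$. Let $S_2=\dots=S_{n-1}=\id$ and $m(K)=K-5-\lceil\sqrt K\rceil$. Conditions (a) and (b) of Proposition \ref{prop:engine} hold with $q=2$.

By Theorem \ref{thm:AS} there is a $\Gamma$-generating observable $\beta$ with values in $\{0,\dots,\lfloor e^{h_\Gamma(\nu)}\rfloor\}$ on the component $\nu$. Let $\xi(x)$ consist of $\beta(x)$, the shape of the tile of $x$, and the cocycle of $S_n$ at $x$. Together with the level, $\xi$ determines the cocycles of $\sigma$ and $S_n$. So the $\langle\sigma,S_n\rangle$-invariant $\sigma$-algebra they generate contains the sets $\{x:\lambda x=\gamma x\}$, for $\lambda\in\langle\sigma,S_n\rangle$ and $\gamma\in\Gamma$. It is thus $\Gamma$-invariant, and hence it contains all Borel sets.

By \eqref{eq:K}, for $k$ large enough the number of $\xi$-names of tiles of size $K$ is at most
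\[\big(2(K/k)^N\big)^K\,|\Sigma|^{2K}\,|\Sigma|^{70K}\leq(K/7)^{NK}\leq(m(K)/6)^{Nm(K)}.\]
Proposition \ref{prop:engine} concludes the proof.
\end{proof}

\subsection{The lower bound for amenable groups}

We now improve \eqref{eq:N} by one. The idea is that a large tuple still determines the action after a random relabeling of the tiles.

\begin{prop}\label{prop:lower}
If $\Gamma$ is amenable and has regular growth, then $t_-\geq N+1$.
\end{prop}
\begin{proof}
Let $(T_1,\dots,T_n)$ be a large tuple, so that $n\geq2$, and let $\Lambda$ be the group it generates. Fix a component $\nu$ on which the action is free and the supports of elements of $\Lambda$ separate points. Let $M=M(\nu)$ be as in \eqref{eq:M}, and take a Voronoi tiling of radius $M$.

Let $\widetilde X$ be the space of pairs $(x,\omega)$, where $\omega$ is a permutation of $\Gamma x$ preserving each tile. Choose $x$ according to $\nu$, and $\omega$ uniformly and independently on the tiles. The action $\gamma(x,\omega)=(\gamma x,\omega)$ is a measure-preserving extension of $(X,\nu)$. A tile of size $K\geq v(M)$ has at least $(K/e)^K$ permutations, and the tiles contained in a F\o lner set cover almost all of it. So the relative entropy of this extension is at least $\log v(M)-1$. By the Abramov--Rokhlin formula \cite{WZ}, the Kolmogorov--Sinai entropy of $\widetilde X$ satisfies
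\[h(\widetilde X)\geq h_\Gamma(\nu)+\log v(M)-1.\]

The map $\pi(x,\omega)=(\omega x,\omega)$ belongs to the full group of this action, so it preserves the measure. Let $\Lambda$ act on the first coordinate. The elements $\pi T_i\pi\inv$ have norm at most $9M$. Let $\mathcal F$ be the $\Gamma$-invariant $\sigma$-algebra generated by their cocycles. By Lemma \ref{lem:cocycle}, the corresponding factor has entropy at most $n\log v(324M)$.

For $\lambda\in\Lambda$, the support of $\pi\lambda\pi\inv$ is $\{(x,\omega):\omega\inv x\in\supp\lambda\}$, and it belongs to $\mathcal F$. So $\omega\inv x$ is an $\mathcal F$-measurable function of $(x,\omega)$, and by invariance so is $\omega\inv(\gamma x)$ for every $\gamma$. Define $u(x,\omega)\in\Sigma^{4M}$ by $x=u(x,\omega)\cdot\omega\inv x$. From $\mathcal F$ and the single finite observable $u$ we recover $x$, and then $\omega$. Every finite partition of $\widetilde X$ thus has conditional entropy at most $H(u)$ given $\mathcal F$, so $\widetilde X$ has zero entropy relative to $\mathcal F$. Using the Abramov--Rokhlin formula again,
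\[h_\Gamma(\nu)\leq n\log v(324M)-\log v(M)+1.\]

By regular growth there is $b\geq324$, independent of $\nu$, with $v(324M)^2\leq v(M)v(bM)$. Together with \eqref{eq:growth} this gives
\[h_\Gamma(\nu)\leq(n-1)\log v(bM)+1\leq(n-1)\log v(9bM).\]
So $\rho(h_\Gamma(\nu)/(n-1))\leq9bM(\nu)$ is integrable, and $N\leq n-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}

By \eqref{eq:N} we may assume $N<\infty$. If $\Gamma$ has subexponential growth, then it is amenable and $c=1$. The theorem then follows from \eqref{eq:N} and Propositions \ref{prop:upper} and \ref{prop:lower}.

Suppose that $\Gamma$ has exponential growth. Then $\rho(s)\asymp 1+s$, so $N=1$ and $h_\Gamma$ is integrable. Let $n=\lfloor c\rfloor+1\geq 2$. Lemma \ref{lem:large} gives $t_-\geq n$. By Proposition \ref{prop:bernoulli} and Lemma \ref{lem:balanced}, some $n$ elements of finite order generate a group $\Lambda$ with the same orbits as $\Gamma$ and with $h_\Lambda$ integrable. Proposition \ref{prop:torsion} applies with $r=\lceil Ch_\Lambda(\nu)\rceil$ for a large constant $C$, so $t_+\leq n$. \qed

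\section{Failure of the cost formula: proof of Theorem \ref{thm:counter}}\label{sec:counter}

A small set contributes little to the cost. If it is isolated enough, however, integrable transformations cannot move its cost elsewhere. In this section the cost of a relation on a subset of $X$ is not normalized.

\begin{lemm}\label{lem:obstruction}
Let $(X_j)_{j\geq1}$ be sets of positive measure. Let $\RR_j$ be generated by the Schreier edges inside $X_j$, and let $\partial X_j$ be the set of points of $X_j$ adjacent to its complement. Suppose that no edge leaving $X_j$ lies on a cycle, that $\Cost(\RR_j)\geq c\mu(X_j)$, and that for some integers $D_j$,
\[D_j\mu(X_j)\to\infty,\qquad v(D_j)\mu(\partial X_j)/\mu(X_j)\to0.\]
Then $t_-\geq c$.
\end{lemm}
\begin{proof}
Let $(T_1,\dots,T_n)$ be a large tuple, and choose a geodesic from $x$ to $T_ix$ for all $x$ and $i$. Let $\mathcal G\subseteq\RR_j$ be the set of pairs (first point, last point) of the maximal subpaths of these geodesics which lie in $X_j$.

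Let $O$ be an $\RR_j$-class. Each component of the complement of $O$ in its orbit is attached to $O$ by a single edge, and this defines a retraction $p$ of the orbit onto $O$. Each pair $(p(x),p(T_ix))$ is either diagonal or in $\mathcal G$. Since the $T_i$ generate $\RR$, it follows that $\mathcal G$ generates $\RR_j$.

The subpaths which start at the first point of their geodesic contribute at most $n\mu(X_j)$ to the measure of $\mathcal G$. The others start in $\partial X_j$. Those of length at most $D_j$ give a set of pairs of measure at most $v(D_j)\mu(\partial X_j)$. The geodesic from $x$ to $T_ix$ contains at most $d(x,T_ix)/D_j$ longer ones. By mass transport,
\[c\mu(X_j)\leq n\mu(X_j)+v(D_j)\mu(\partial X_j)+\frac1{D_j}\sum_{i=1}^n\|T_i\|.\]
Divide by $\mu(X_j)$ and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We first disregard entropy. Let $\Delta$ be an infinite finitely generated group. Its nontrivial Bernoulli shifts all have the same cost $c^*(\Delta)$, which is the largest cost of a free action \cite{AW}. Let $\Gamma=\Delta*\langle u\rangle$ with $u^2=e$, and let $\Sigma$ consist of $u$ and of generators of $\Delta$.

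Fix $0<\epsilon<1/2$, and let $Z=\bigsqcup_{j\geq0}Z_j$. Here $Z_0$ is a nonatomic ergodic $\Delta$-space of mass $1-\epsilon$, and for $j\geq1$ the space $Z_j$ is a Bernoulli shift of $\Delta$ of mass $\epsilon2^{-j}$. Choose sets $W_j\subseteq Z_j$ of measure $\epsilon4^{-j}/v(4^j)$. Let $u$ exchange them with disjoint subsets $W_j'$ of $Z_0$, and fix all other points.

Let $X=Z\times\{0,1\}^\Gamma$ with the diagonal action, and put $X_j=Z_j\times\{0,1\}^\Gamma$. This action is free. It is ergodic, because $\Delta$ is ergodic on each $X_j$ and $u$ connects these sets. The edges leaving $X_j$ are $u$-edges, so they lie on no cycle. For $j\geq1$, the relation $\RR_j$ is the free product of a Bernoulli relation of $\Delta$ and of a finite relation. Since cost is additive over free products \cite{Ga}, we have $\Cost(\RR_j)\geq c^*(\Delta)\mu(X_j)$. Lemma \ref{lem:obstruction} with $D_j=4^j$ gives $t_-\geq c^*(\Delta)$.

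For (b), note that $\Delta_0$ has a free ergodic action $Z_0$ of cost $c_0<c^*(\Delta_0)$. Let $\Delta=\Delta_0^{*m}$, with every factor acting on $Z_0$ in this way. Then $c^*(\Delta)=mc^*(\Delta_0)$. Graphings of free actions lift to extensions, so
\[\Cost(\RR)\leq mc_0+\epsilon mc^*(\Delta_0)+1/2.\]
If $m(c^*(\Delta_0)-c_0)>2$ and $\epsilon$ is small, we get $\Cost(\RR)+1<c^*(\Delta)$.

For (a), let $\Delta$ be free on $s_1,\dots,s_k$ and let $Z_0$ be a Bernoulli shift. Modify the action on $X$ by making $s_2,\dots,s_k$ act trivially on $X_0$, and $u$ act trivially except over the sets $W_j\cup W_j'$. Apart from loops, the new Schreier graph is a subgraph of the old one, hence a forest. The new action is ergodic because $s_1$ is ergodic on each $X_j$. For $j\geq1$ we have $\Cost(\RR_j)=k\mu(X_j)$, so Lemma \ref{lem:obstruction} applies with $c=k$. On the other hand $\Cost(\RR)\leq1+k\epsilon<2$ if $\epsilon<1/k$.

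It remains to make the entropy finite. Truncating as in Lemma \ref{lem:cost}, take a finite graphing of $\RR$ made of restrictions of elements of $\Gamma$, whose cost still satisfies the strict inequality obtained above. Pass to the factor generated by its domains, by the partition $(X_j)_{j\geq0}$ and by the set of Lemma \ref{lem:stab}. This factor is ergodic and has finite Rokhlin entropy. The factor map is injective on orbits, so it preserves stabilizers and Schreier graphs. Our graphing thus descends to a generating graphing, while graphings of the new relations $\RR_j$ lift to the old ones. So both the upper bound on the cost and the hypotheses of Lemma \ref{lem:obstruction} hold in the factor.
\end{proof}

\section{Further remarks and questions}

Both values allowed by the first part of Theorem \ref{thm:ergodic} occur. For a free ergodic finite entropy action of the free group of rank $k$, we have $\ell=k$ and $t([\Gamma]_1')=k+1$. In particular the bound $\operatorname{rank}(\Gamma)+1$ is optimal. For such an action of $\Z/2\Z*\Z/3\Z$, which has fixed price $7/6$, we have $\ell=t([\Gamma]_1')=2$. We have no general criterion for deciding between the two values.

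\begin{ques}
Which ergodic actions of finite Rokhlin entropy satisfy $t([\Gamma]_1')=\ell$? Is it always true that $t_-=t_+$?
\end{ques}

A positive answer to the second question would extend the formula of Theorem \ref{thm:whole} to all these actions.

Regular growth was used only in the last step of Proposition \ref{prop:lower}, and it can only fail for groups of intermediate growth. For those groups we have determined the rank only up to one.

\begin{ques}
Does $t([\Gamma]_1')=N+1$ hold for every free action of every finitely generated infinite amenable group?
\end{ques}

\end{document}
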